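\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzbar}{\partial_{\bar z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A variational approach to non-local singular potentials]
{A variational approach to the spectrum of two-dimensional Schr\"odinger
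operators with non-local singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, non-local transmission conditions,
quadratic form, discrete spectrum}
\subjclass[2020]{Primary 81Q10; Secondary 35P05}

\begin{document}

\begin{abstract}
Heriban, Holzmann, Stelzer-Landauer, Stenzel, and Tu\v{s}ek associated with
every compact self-adjoint operator $B=(B_{jk})$ in $L^2(\Sigma;\C^2)$ a
Laplacian $T_B$ in the plane with non-local transmission conditions on a
Lipschitz curve $\Sigma$. We give a short proof of their main theorem on the
spectrum of $T_B$. It rests on a formula for the quadratic form and on a
cut-off argument, and it needs neither kernel estimates nor asymptotics in the
spectral parameter. The same proof gives a complete dichotomy: the discrete
spectrum is finite if $B_{22}$ has finitely many positive eigenvalues, and it
is unbounded from below otherwise. Neither smoothness of $\Sigma$ nor a sign
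condition on $B$ is required.
\end{abstract}

\maketitle

\section{Introduction}

A potential concentrated near a point or a curve is often modelled by a
transmission condition for the Laplacian; see \cite{AGHH05,BEKS94}. For a
$\delta$-potential of bounded strength on a closed curve, this produces only
finitely many negative eigenvalues. Conditions involving the Wirtinger
derivative $\dzbar$ behave differently, and can produce eigenvalues tending to
$-\infty$ \cite{BHS23,BCP24,HHSST24}.

We consider the model introduced in \cite{HHSST24}. Let $\Omega_+\subset\R^2$
be a bounded Lipschitz domain with boundary $\Sigma$ and outer unit normal
$(n_1,n_2)$. Put $\Omega_-=\R^2\setminus\overline{\Omega_+}$ and
$\bn=n_1+in_2$. For $f=f_+\oplus f_-\in L^2(\Omega_+)\oplus L^2(\Omega_-)$ write
\[
Df=\dzbar f_+\oplus\dzbar f_-,\qquad
[f]=\gamma_D^+f_+-\gamma_D^-f_-,\qquad
\{f\}=\tfrac12(\gamma_D^+f_++\gamma_D^-f_-),
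\]
where $\gamma_D^\pm$ are the Dirichlet traces. Define
\begin{equation}\label{def_T}
\begin{split}
Tf&=(-\Delta f_+)\oplus(-\Delta f_-),\\
\Dom(T)&=\big\{f\in L^2(\R^2)\,\big|\,
f_\pm,\dzbar f_\pm\in H^{1/2}(\Omega_\pm),\ \Delta f_\pm\in L^2(\Omega_\pm)\big\},
\end{split}
\end{equation}
and the boundary mappings $\Gamma_0,\Gamma_1:\Dom(T)\to\cG:=L^2(\Sigma;\C^2)$,
\begin{equation}\label{def_Gamma}
\Gamma_0f=\begin{pmatrix}2\bar\bn[Df]\\ 2\bn[f]\end{pmatrix},\qquad
\Gamma_1f=\begin{pmatrix}\{f\}\\ -\{Df\}\end{pmatrix}.
\end{equation}
For a compact self-adjoint operator $B$ in $\cG$, the object of study is
\begin{equation}\label{def_TB}
T_B=T\upharpoonright\Ker(\Gamma_0+B\Gamma_1),\qquad
B=\begin{pmatrix}B_{11}&B_{12}\\ B_{21}&B_{22}\end{pmatrix},\quad
B_{21}=B_{12}^*.
\end{equation}

The main spectral result of \cite{HHSST24}, Theorem~3.11 there, has four
parts. The essential spectrum of $T_B$ is $[0,+\infty)$. The number of discrete
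eigenvalues is at most the rank of $B$. If $B_{12}=B_{22}=0$, this number is
finite and $\Dom(T_B)$ is described by a $\delta$-type condition. Finally, if
$\Sigma$ is $C^2$, $B\geq0$, and $B_{22}$ has infinitely many positive
eigenvalues, then the discrete spectrum is unbounded from below.
Theorem~\ref{thm_main} below contains all four statements. It also removes the
hypotheses $\Sigma\in C^2$ and $B\geq0$ from the last one, and shows that the
remaining hypothesis is necessary.

In \cite{HHSST24} the last statement is obtained by following the eigenvalues
of a Birman--Schwinger operator as the spectral parameter tends to $-\infty$.
This requires the limit of the rescaled single layer operator and a growth
bound for a singular integral operator, both derived from estimates for Bessel
functions. The oblique transmission conditions, which correspond to the
non-compact parameter $B=\diag(0,cI)$, are also treated by the
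Birman--Schwinger principle, in \cite{BHS23} for smooth curves and in
\cite{BCP24} for Lipschitz curves.

We work instead with the identity
\begin{equation}\label{form}
\langle f,T_Bf\rangle=4\|Df\|^2+\langle u,B_{11}u\rangle-\langle v,B_{22}v\rangle,
\qquad f\in\Dom(T_B),\quad (u,v)=\Gamma_1f,
\end{equation}
in which the off-diagonal entries of $B$ have cancelled. The boundary value $v$
can be changed at no cost in the $H^1$-norm (Lemma~\ref{lem_density}), so it is
essentially a free variable. If $v$ is a unit eigenvector of $B_{22}$ with a
small eigenvalue $b>0$, the last term in \eqref{form} equals $-b$, whereas the
jump of $f$ that it forces costs only $\mathcal O(b^2)$. This is the mechanism
behind the unboundedness.

Several ingredients are borrowed. The mappings \eqref{def_Gamma}, the
potentials $G_w$ and the resolvent formula of Section~\ref{sec_TB} come from
\cite{HHSST24}. They follow the general schemes of \cite{DM95,P01}, and we
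reprove what we need of them. For oblique conditions, \eqref{form} appears in
\cite[Sec.~2]{BCP24}, where it gives symmetry and non-negativity. Apart from
textbook material we quote only two facts, both older than \cite{HHSST24} and
used there as well: the trace theorem that gives \eqref{def_Gamma} its meaning,
and the $H^{3/2}$-regularity of single layer potentials. We do not discuss the
non-relativistic limit, which is a separate result of \cite{HHSST24}.

Section~\ref{sec_prelim} states these two facts and proves the density lemma.
Section~\ref{sec_TB} contains the proof of self-adjointness and the spectral
analysis.

\section{Preliminaries}\label{sec_prelim}

We first fix the notation, then discuss traces, and finally recall the single
layer potential.

\subsection{Notation}
We use $\dz=\frac12(\partial_1-i\partial_2)$ and
$\dzbar=\frac12(\partial_1+i\partial_2)$, so that $4\dz\dzbar=\Delta$. Norms and
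inner products without a subscript are those of $L^2(\R^2)$, $L^2(\Sigma)$, or
$\cG$, and inner products are anti-linear in the first entry. The trace of
$g\in H^1(\R^2)$ on $\Sigma$ is $\gamma_Dg$. For $w\notin[0,+\infty)$ the
Fourier multiplier $R_w=(-\Delta-w)^{-1}$ is an isomorphism
$H^s(\R^2)\to H^{s+2}(\R^2)$ for all $s\in\R$. Eigenvalues are counted with
multiplicity, and $C$ denotes positive constants.

\subsection{Function spaces and traces}
Equip
\[
X=\big\{f\in L^2(\R^2)\,\big|\,f_\pm\in H^{1/2}(\Omega_\pm),\
\dzbar f_\pm\in L^2(\Omega_\pm)\big\}
\]
with its natural norm. Then $f\in\Dom(T)$ if and only if $f$ and
$\overline{Df}$ belong to $X$. The first fact that we quote is the following.
\begin{itemize}
\item[(A)] The functions $f$ for which $f_+$ and $f_-$ extend to elements of
$C_0^\infty(\R^2)$ are dense in $X$, and the maps $f\mapsto f_\pm|_\Sigma$
extend to bounded operators $\gamma_D^\pm:X\to L^2(\Sigma)$.
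\end{itemize}
This is the trace theory of \cite[Sec.~4, in particular Lem.~4.1]{BHSS24},
which is based on \cite{BGM25}, applied to spinors $(f,0)$. By (A), the
divergence theorem for $\dzbar(fh)$ in $\Omega_\pm$ extends by continuity to
\begin{equation}\label{ibp}
\int_{\R^2}(h\,Df+f\,Dh)\,\dd x
=\frac12\int_\Sigma\bn\big([f]\{h\}+\{f\}[h]\big)\,\dd\sigma,\qquad f,h\in X.
\end{equation}

The Neumann traces $\gamma_N^\pm f_\pm\in H^{-1/2}(\Sigma)$ are understood in
the usual weak sense \cite[Lem.~4.3]{M00}. Thus, for $f\in H^1(\R^2)\cap\Dom(T)$,
\begin{equation}\label{neumann}
-\Delta f=Tf+(\gamma_N^+f_+-\gamma_N^-f_-)\delta_\Sigma
\quad\text{in }\mathcal D'(\R^2).
\end{equation}

The next lemma says that the trace of $\dzbar g$ is independent of $g$ in the
$H^1$-topology.

\begin{lemma}\label{lem_density}
For all $g\in H^1(\R^2)$ and $v\in L^2(\Sigma)$ there are $g_n\in H^2(\R^2)$
such that $g_n\to g$ in $H^1(\R^2)$ and $\Gamma_1g_n\to(\gamma_Dg,v)$ in $\cG$.
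In particular, $\Gamma_1(H^2(\R^2))$ is dense in $\cG$.
\end{lemma}

\begin{proof}
We must show that the subspace $\{(h,\gamma_D\dzbar h)\,|\,h\in H^2(\R^2)\}$ is
dense in $H^1(\R^2)\times L^2(\Sigma)$. Since $H^2(\R^2)$ is dense in
$H^1(\R^2)$ and traces of test functions are dense in $L^2(\Sigma)$, it is
enough to approximate $(0,\gamma_D\chi)$ for $\chi\in C_0^\infty(\R^2)$. The
functions
\[
\chi_n=\max\{1-n\dist(\cdot,\Sigma),0\}\,\chi\in H^1(\R^2)
\]
equal $\chi$ on $\Sigma$ and tend to $0$ in $L^2(\R^2)$. Hence
$R_{-1}\chi_n\to0$ in $H^2(\R^2)$, and $h_n=-4\dz R_{-1}\chi_n\in H^2(\R^2)$
tends to $0$ in $H^1(\R^2)$. Moreover, $\dzbar h_n=\chi_n-R_{-1}\chi_n$, so
$\gamma_D\dzbar h_n\to\gamma_D\chi$.
\end{proof}

\subsection{The single layer potential}
For $\varphi\in L^2(\Sigma)$ one has $\varphi\delta_\Sigma\in H^{-1}(\R^2)$.
Hence, for $w\in\C\setminus\R$,
\[
SL(w)\varphi:=R_w(\varphi\delta_\Sigma)\in H^1(\R^2).
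\]
The second fact that we quote is the following; see \cite[Sec.~2]{GM08} and
\cite[Lem.~3.3]{HU20}.
\begin{itemize}
\item[(B)] $SL(w)$ is bounded from $L^2(\Sigma)$ to
$H^{3/2}(\Omega_+)\oplus H^{3/2}(\Omega_-)$.
\end{itemize}

\section{Self-adjointness and spectral properties of $T_B$}\label{sec_TB}

In Section~\ref{sec_boundary} we solve $(T-w)f=0$ with prescribed jumps. This
gives the self-adjointness of $T_B$ in Section~\ref{sec_sa}. The main theorem
is proved in Section~\ref{sec_spectrum}.

\subsection{Green's identities and the jump problem}\label{sec_boundary}
Let $f,h\in\Dom(T)$. Applying \eqref{ibp} to $f$ and $4\overline{Dh}$ and
taking complex conjugates, we get
\begin{equation}\label{green1}
\langle f,Th\rangle=4\langle Df,Dh\rangle
-\big\langle\{f\},2\bar\bn[Dh]\big\rangle-\big\langle2\bn[f],\{Dh\}\big\rangle.
\end{equation}
Interchanging $f$ and $h$, conjugating, and subtracting gives
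\begin{equation}\label{green2}
\langle Tf,h\rangle-\langle f,Th\rangle
=\langle\Gamma_1f,\Gamma_0h\rangle-\langle\Gamma_0f,\Gamma_1h\rangle.
\end{equation}
For $w\in\C\setminus\R$ and $\varphi=(\varphi_1,\varphi_2)\in\cG$ set
\[
G_w\varphi=SL(w)\varphi_1+\dz SL(w)\varphi_2,\qquad M_w=\Gamma_1G_w.
\]

\begin{proposition}\label{prop_G}
The operator $G_w$ maps $\cG$ into $\Ker(T-w)$, and $\Gamma_0G_w=I$. The
operators $G_w,DG_w:\cG\to L^2(\R^2)$ and $M_w:\cG\to\cG$ are bounded.
Moreover,
\begin{equation}\label{decomposition}
f=R_w(T-w)f+G_w\Gamma_0f,\qquad f\in\Dom(T).
\end{equation}
\end{proposition}

\begin{proof}
In $\Omega_\pm$ we have $-\Delta G_w\varphi=wG_w\varphi$ and
$\dzbar G_w\varphi=\dzbar SL(w)\varphi_1-\frac w4SL(w)\varphi_2$. By (B), both
$G_w\varphi$ and $\overline{DG_w\varphi}$ lie in $X$, with norms at most
$C\|\varphi\|$. Together with (A), this proves the mapping properties.

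Write $G_w=R_w\Lambda$, where
$\Lambda\varphi=\varphi_1\delta_\Sigma+\dz(\varphi_2\delta_\Sigma)\in H^{-2}(\R^2)$.
The value of $\Lambda\varphi$ at $\bar g$, for $g\in H^2(\R^2)$, is
$\langle\Gamma_1g,\varphi\rangle$. So $\Lambda$ is injective by
Lemma~\ref{lem_density}. Since $\Gamma_0g=0$, identity \eqref{green2} for the
pair $g,f$ says that
\begin{equation}\label{distribution}
-\Delta f=Tf+\Lambda\Gamma_0f\quad\text{in }H^{-2}(\R^2),\qquad f\in\Dom(T).
\end{equation}
This is equivalent to \eqref{decomposition}. For $f=G_w\varphi$ it reads
$\Lambda\varphi=\Lambda\Gamma_0G_w\varphi$, whence $\Gamma_0G_w\varphi=\varphi$.
\end{proof}

\subsection{Self-adjointness of $T_B$}\label{sec_sa}
From now on $B$ is compact and self-adjoint in $\cG$. The following
proposition also provides our test functions.

\begin{proposition}\label{prop_sa}
The operator $T_B$ is self-adjoint and satisfies \eqref{form}. For
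$w\in\C\setminus\R$ the operator $I+M_wB$ is boundedly invertible, and for
$g\in H^2(\R^2)$ and $\psi\in\cG$,
\begin{equation}\label{test}
(I+M_wB)\psi=\Gamma_1g\quad\Longrightarrow\quad
f:=g-G_wB\psi\in\Dom(T_B)\ \text{ and }\ \Gamma_1f=\psi.
\end{equation}
Furthermore,
\begin{equation}\label{krein}
(T_B-w)^{-1}=R_w-G_wB(I+M_wB)^{-1}\Gamma_1R_w.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\Dom(T_B)$ and $(u,v)=\Gamma_1f$. Inserting $\Gamma_0f=-B\Gamma_1f$ in
\eqref{green1} gives
\[
\langle f,T_Bf\rangle=4\|Df\|^2+\langle u,B_{11}u+B_{12}v\rangle
-\langle B_{21}u+B_{22}v,v\rangle.
\]
As $B_{21}=B_{12}^*$, this is \eqref{form}. The right-hand side of \eqref{form}
is real and $C_0^\infty(\R^2\setminus\Sigma)\subset\Dom(T_B)$, so $T_B$ is
symmetric and densely defined.

The function $f$ in \eqref{test} satisfies $\Gamma_0f=-B\psi$ and
$\Gamma_1f=\Gamma_1g-M_wB\psi=\psi$, which proves \eqref{test}. It also
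satisfies $(T_B-w)f=(-\Delta-w)g$. If $g=0$, symmetry forces $f=0$ and hence
$\psi=\Gamma_1f=0$. Thus $I+M_wB$ is injective, and it is invertible because
$B$ is compact. Taking $g=R_wh$ with arbitrary $h\in L^2(\R^2)$, we see that
$T_B-w$ is onto and that \eqref{krein} holds. Hence $T_B$ is self-adjoint.
\end{proof}

\subsection{Spectrum of $T_B$}\label{sec_spectrum}
Only the value $w=i$ is needed from here on. We abbreviate $G=G_i$ and $M=M_i$,
and for $\varphi\in L^2(\Sigma)$ we put
\[
E\varphi=G(0,\varphi),\qquad W\varphi=\{E\varphi\}.
\]
By Proposition~\ref{prop_G},
\begin{equation}\label{E}
2\bn[E\varphi]=\varphi,\qquad
\|E\varphi\|+\|DE\varphi\|+\|W\varphi\|\leq C\|\varphi\|.
\end{equation}
The upper bounds on the number of eigenvalues use a Poincar\'e inequality.

\begin{lemma}\label{lem_poincare}
If $f\in X$ and $\int_\Sigma\{f\}\,\dd\sigma=0$, then
$\|\{f\}\|\leq C\big(\|Df\|+\|[f]\|\big)$.
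\end{lemma}

\begin{proof}
Let $\varphi=2\bn[f]$ and $g=f-E\varphi$. Since $[g]=0$, \eqref{ibp} shows that
$\dzbar g=Dg$ in $\mathcal D'(\R^2)$. By Plancherel's theorem, $g\in H^1(\R^2)$
and $\|\nabla g\|=2\|Dg\|$. Let $c$ be the mean of $g$ over a fixed open disc
containing $\Sigma$. The trace and Poincar\'e inequalities on this disc give
$\|\gamma_Dg-c\|\leq C\|Dg\|$. As $\{f\}$ is orthogonal to the constants,
\[
\|\{f\}\|\leq\|\{f\}-c\|\leq C\|Dg\|+\|W\varphi\|,
\]
and \eqref{E} finishes the proof.
\end{proof}

We can now state and prove the main theorem. In it,
$H^{3/2}_\Delta(\R^2\setminus\Sigma)$ is the space of all $f$ with
$f_\pm\in H^{3/2}(\Omega_\pm)$ and $\Delta f_\pm\in L^2(\Omega_\pm)$.

\begin{theorem}\label{thm_main}
Let $\Sigma$ be the boundary of a bounded Lipschitz domain and let $B$ be
compact and self-adjoint in $L^2(\Sigma;\C^2)$. The self-adjoint operator $T_B$
in \eqref{def_TB} has the following properties.
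\begin{enumerate}
\item[\textup{(i)}] $\sigma_{\textup{ess}}(T_B)=[0,+\infty)$.
\item[\textup{(ii)}] The number of discrete eigenvalues of $T_B$ does not
exceed the rank of $B$.
\item[\textup{(iii)}] If $B_{22}$ has finitely many positive eigenvalues, then
$T_B$ has finitely many discrete eigenvalues. This applies in particular if
$B_{12}=B_{22}=0$, and in that case
\[
\Dom(T_B)=\big\{f\in H^{3/2}_\Delta(\R^2\setminus\Sigma)\cap H^1(\R^2)\,\big|\,
\gamma_N^+f_+-\gamma_N^-f_-=-B_{11}\gamma_Df\big\}.
\]
\item[\textup{(iv)}] If $B_{22}$ has infinitely many positive eigenvalues, then
$\sigma_{\textup{disc}}(T_B)$ is infinite and unbounded from below.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{krein} the resolvents of $T_B$ and of the free Laplacian differ
by a compact operator, so Weyl's theorem applies.

Consequently, $\sigma_{\textup{disc}}(T_B)=\sigma(T_B)\cap(-\infty,0)$. The form
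$\langle f,T_Bf\rangle$ is negative definite on the span of the corresponding
eigenfunctions. Hence, if this form is non-negative on a subspace of
codimension $k$ in $\Dom(T_B)$, there are at most $k$ discrete eigenvalues.

\smallskip
(ii) If $B$ has rank $k$, the condition $B\Gamma_1f=0$ defines a subspace of
codimension at most $k$ in $\Dom(T_B)$. There $\Gamma_0f=0$, so
$\langle f,T_Bf\rangle=4\|Df\|^2\geq0$ by \eqref{green1}.

\smallskip
(iii) Let $\epsilon>0$. Since $B$ is compact, there is a subspace of finite
codimension in $\Dom(T_B)$ on which $(u,v)=\Gamma_1f$ satisfies
\[
\int_\Sigma u\,\dd\sigma=0,\qquad \|B_{11}u\|+\|B_{21}u\|\leq\epsilon\|u\|,
\]
and on which $v$ is orthogonal to the eigenvectors of $B_{22}$ with positive
eigenvalues. The last condition gives
$\|B_{22}v\|^2\leq-\|B\|\langle v,B_{22}v\rangle$. Put
$q=4\|Df\|^2-\langle v,B_{22}v\rangle$. Because $2\bn[f]=-B_{21}u-B_{22}v$,
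Lemma~\ref{lem_poincare} yields $\|u\|^2\leq C(q+\epsilon^2\|u\|^2)$ with $C$
independent of $\epsilon$. By \eqref{form},
\[
\langle f,T_Bf\rangle\geq q-\epsilon\|u\|^2
\geq(C^{-1}-\epsilon^2-\epsilon)\|u\|^2,
\]
which is non-negative for small $\epsilon$. So there are finitely many discrete
eigenvalues.

If $B_{12}=B_{22}=0$, the transmission condition reads $[f]=0$ and
$2\bar\bn[Df]=-B_{11}\{f\}$. By \eqref{decomposition} and (B), every
$f\in\Dom(T)$ with $[f]=0$ lies in
$H^{3/2}_\Delta(\R^2\setminus\Sigma)\cap H^1(\R^2)$, and the converse is clear.
For such $f$, comparing \eqref{distribution} with \eqref{neumann} shows that
$2\bar\bn[Df]=\gamma_N^+f_+-\gamma_N^-f_-$. This proves the formula for the
domain.

\smallskip
(iv) By (i) it suffices to show that $T_B$ is not bounded from below. Suppose
that $T_B\geq-\lambda$ for some $\lambda>0$. We claim that, for
$\varphi,v\in L^2(\Sigma)$,
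\begin{equation}\label{claim}
(I+B_{21}W)\varphi=B_{22}v\quad\Longrightarrow\quad
\langle v,B_{22}v\rangle\leq C\|\varphi\|^2,
\end{equation}
with $C$ independent of $\varphi$ and $v$.

Put $\psi=(-W\varphi,v)$. The hypothesis in \eqref{claim} says that the second
component of $B\psi$ is $\varphi$. Hence
\[
GB\psi=g+E\varphi,\qquad\text{where }g=SL(i)(B\psi)_1\in H^1(\R^2).
\]
The first component of $(I+MB)\psi$ is therefore
$-W\varphi+\gamma_Dg+W\varphi=\gamma_Dg$. So Lemma~\ref{lem_density} provides
$g_n\in H^2(\R^2)$ with $g_n\to g$ in $H^1(\R^2)$ and
$\Gamma_1g_n\to(I+MB)\psi$. Define
\[
\psi_n=(I+MB)^{-1}\Gamma_1g_n,\qquad f_n=g_n-GB\psi_n.
\]
By \eqref{test}, $f_n\in\Dom(T_B)$ and $\Gamma_1f_n=\psi_n\to\psi$. Moreover,
$f_n\to-E\varphi$ and $Df_n\to-DE\varphi$ in $L^2(\R^2)$. Using \eqref{form}
and passing to the limit in $\langle f_n,T_Bf_n\rangle+\lambda\|f_n\|^2\geq0$,
we obtain
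\[
\langle v,B_{22}v\rangle\leq4\|DE\varphi\|^2+\lambda\|E\varphi\|^2
+\langle W\varphi,B_{11}W\varphi\rangle.
\]
Now \eqref{claim} follows from \eqref{E}.

Since $B_{21}W$ is compact, $\Ran(I+B_{21}W)$ is closed and has finite
codimension, and $I+B_{21}W$ has a bounded right inverse on it. Thus
\eqref{claim} gives a constant $C_1>0$ such that
\[
\langle v,B_{22}v\rangle\leq C_1\|B_{22}v\|^2
\]
for all $v$ in a subspace of finite codimension in $L^2(\Sigma)$. On the other
hand, the opposite strict inequality holds for every $v\neq0$ in the span of
the eigenvectors of $B_{22}$ with eigenvalues in $(0,1/C_1)$. As $B_{22}$ is
compact and has infinitely many positive eigenvalues, this span is infinite
dimensional. The two subspaces therefore share a non-zero vector, which is a
contradiction.
\end{proof}

\begin{remark}
The introduction of \cite{HHSST24} adds that in case (iv) the only accumulation
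point of the discrete spectrum is $-\infty$. By (i), this amounts to excluding
accumulation at $0$, and the argument for (iii) does so for every $B$. Indeed,
on a subspace of finite codimension in $\Dom(T_B)$ the vector $\psi=\Gamma_1f$
satisfies $\int_\Sigma\psi\,\dd\sigma=0$ and
$\|\Gamma_0f\|=\|B\psi\|\leq\epsilon\|\psi\|$. Put $p=4\|Df\|^2+\|T_Bf\|^2$.
Lemma~\ref{lem_poincare}, applied to $f$ and to $\overline{Df}$, gives
$\|\psi\|^2\leq C(p+\epsilon^2\|\psi\|^2)$. For small $\epsilon$,
\eqref{green1} then yields
\[
\|T_Bf\|^2+\langle f,T_Bf\rangle\geq p-\epsilon\|\psi\|^2\geq0.
\]
The left-hand side is negative definite on the span of the eigenfunctions with
eigenvalues in $(-1,0)$, so this span is finite dimensional.
\end{remark}

\end{document}
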